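\documentclass[a4paper]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Seg}{Seg}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Fins}{\mathrm{FinSet}_*}

\title{Span diagrams and commutative monoids,\\ one cell at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spans of finite sets describe the natural operations on a commutative
monoid. Cranch's comparison theorem says that they still do so up to
coherent homotopy: product-preserving functors out of the quasicategory
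of spans are equivalent to commutative monoids in the sense of Segal and
Lurie.

We give an elementary proof. After ordering our finite sets, we show
that the quasicategory of spans is built from that of pointed finite
sets by two kinds of attachment. One can be filled by the definition of
a quasicategory, and the other by the definition of a product. No Kan
extensions, cofinality arguments or infinite limits occur. The
comparisons of commutative algebras and of symmetric monoidal
quasicategories follow formally.
\end{abstract}

\section{An introduction to the comparison problem}

\subsection{Two descriptions of commutative monoids}

Let $M$ be a commutative monoid. A span of finite sets
$X\leftarrow U\rightarrow Y$ gives an operation $M^X\rightarrow M^Y$:
the left leg tells us how to copy the variables, and the right leg tells
us which copies to add. If the left leg is injective, no variable is
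used twice. Such spans amount to maps of pointed finite sets
$X_+\rightarrow Y_+$, so we have a functor
$$L:\Fins\longrightarrow\Span.$$

This suggests two definitions of a commutative monoid in a quasicategory
$\cC$. Following Segal \cite{Segal} and Lurie \cite{HA}, we may use
functors $\Fins\rightarrow\cC$ whose value at $X_+$ is the $X$-fold
power of their value at $1_+$. In the spirit of Lawvere, we may instead
use product-preserving functors $\Span\rightarrow\cC$.

The central result of Cranch's thesis \cite[Theorem 5.4]{Cranch} is that
restriction along $L$ is an equivalence between the two. It has
companions for commutative algebras and for symmetric monoidal
quasicategories \cite[Theorems 5.5 and 5.6]{Cranch}. We prove all three,
as Theorems \ref{monoids}, \ref{algebras} and \ref{categories} below.

\subsection{Comparison with other proofs}

Cranch approaches the problem by right Kan extension. The simplest
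earlier proof known to us is the concise version of this argument due to
Bachmann and Hoyois \cite[Proposition C.1]{BH}. The value of the Kan
extension at a set $X$ is a limit over the infinite category of all
spans out of $X$, and one cuts this down to a finite product using
cofinality and a second Kan extension. For algebras, Cranch goes through
the argument again with relative limits. Broad generalisations have been
proved by Harpaz \cite{Harpaz}, by Barkan, Haugseng and Steinebrunner
\cite{BHS}, and by Cnossen, Lenz and Linskens \cite{CLL}.

The simplification offered here is to dispense with that machinery. For
a reader who takes Kan extensions and cofinality as given, the proof in
\cite{BH} occupies fewer lines than ours, since the coherence problem is
handed to the theory of \cite[Sections 4.1 and 4.3]{HTT}. We solve the
coherence problem directly in Section \ref{cells}, using only pullbacks
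of finite sets and the Eilenberg--Zilber lemma. The extension of a
monoid from pointed sets to spans, and its uniqueness, then come
straight from the definitions. We use general facts about
quasicategories only to pass between equivalent models and to deduce the
two companion theorems.

\subsection{Rewriting strings of spans}

Consider how one would define the doubling map of a Segal monoid by
hand. First one obtains the diagonal $1\leftarrow 2=2$ from the
universal property of a product, by prescribing its composites with the
two projections. Then one obtains $1\leftarrow 2\rightarrow 1$ by
composing the diagonal with the addition $2=2\rightarrow 1$, that is, by
filling an inner horn.

The same two moves deal with every higher cell. If a string of spans
does not end at a singleton, we follow it by each of the projections. If
it does, we take the last span which is not purely an addition, and
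factor it as a copying followed by an addition. The strings which this
fails to lengthen are either strings of additions, which we already
have, or the results of these very moves. It remains only to perform the
moves in a sensible order, and a binary word attached to each string
will do that.

The technique of pairing simplices with faces, in a well-founded order,
is Brown's method of collapsing schemes \cite{Brown}. It was used for
anodyne extensions by Moss \cite{Moss}, and has been developed for
quasicategories by Henry \cite{Henry}; Ikebuchi \cite{Ikebuchi} uses
related pairings for the homology of ordinary Lawvere theories. The
factorisation of spans is standard, and ordering their fibres is the
device behind the Barratt--Eccles operad \cite{BE}. Our contribution is
the particular pairing below. It allows a cell to have a whole set of
partners, one for each projection out of a product.

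\section{Preliminaries on products and span diagrams}

\subsection{Products in quasicategories}

We refer to simplices as \emph{cells}, and regard sets as discrete
simplicial sets. A quasicategory $\cC$ has two extension properties:
\begin{enumerate}
\item[(H)] For $0<k<n$, every map $\Lambda^n_k\rightarrow\cC$ extends
over $\Delta^n$.
\item[(P)] For $n\geq1$ and a finite set $S$, every map
$\partial\Delta^n\star S\rightarrow\cC$ which restricts to a product
cone on $\{n\}\star S$ extends over $\Delta^n\star S$.
\end{enumerate}
Both are definitions. Indeed, a product cone on $p:S\rightarrow\cC$ is a
terminal object of $\cC_{/p}$, and an object is terminal when every map
from $\partial\Delta^n$ having it as last vertex extends over $\Delta^n$
\cite[Sections 1.2.12 and 1.2.13]{HTT}. We allow $S$ to be empty.

Outside Section \ref{cells} we also use the usual descriptions in terms
of homspaces. A cone $(c\rightarrow c_x)_{x\in S}$ is a product cone
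exactly when $\Map(d,c)\rightarrow\prod_x\Map(d,c_x)$ is an equivalence
for all $d$. A functor which is essentially surjective and an
equivalence on homspaces is an equivalence, and it induces an
equivalence on $\Fun(-,\cC)$.

\subsection{The quasicategory of spans}

An $n$-cell $X$ of $\Span$ consists of finite sets $X_{ij}$ for
$0\leq i\leq j\leq n$, and functorial maps $X_{ij}\rightarrow X_{i'j'}$
for $i\leq i'\leq j'\leq j$, such that all the maps
$$X_{ij}\longrightarrow X_{ij'}\times_{X_{i'j'}}X_{i'j}$$
are bijections. Its vertices are the sets $X_i=X_{ii}$, and its edges
are the spans $X_i\leftarrow X_{ij}\rightarrow X_j$. We say that
$X_{ij}$ lies in \emph{row} $i$ and \emph{column} $j$. A face map
deletes a row and a column, and a degeneracy repeats them using identity
maps. This is a quasicategory, whose homspaces are the groupoids of
spans and their isomorphisms \cite[Section 3]{Barwick}.

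Let $\Span'\subset\Span$ consist of the cells whose edges have injective
left legs. Injections are stable under pullback and composition, so it
suffices to check this on edges between consecutive vertices. The
functor $L$ sends $f:X_+\rightarrow Y_+$ to
$X\leftarrow f^{-1}(Y)\rightarrow Y$. A span with injective left leg is
uniquely isomorphic to exactly one span of this form, so
$L:\Fins\rightarrow\Span'$ is an equivalence.

Write $1$ for the set $\{1\}$. An element $x$ of a finite set $S$ gives
a \emph{projection}
$$\pi_x=\bigl(S\stackrel{x}{\longleftarrow}1
\stackrel{=}{\longrightarrow}1\bigr).$$
Together these form the \emph{projection cone}
$\Delta^0\star S\rightarrow\Span'$. The corresponding cone in $\Fins$
consists of the maps $S_+\rightarrow1_+$ which send all but one element
to the basepoint. We call a functor \emph{Segal} if it takes projection
cones to product cones, and write $\Seg(-,\cC)\subset\Fun(-,\cC)$ for
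the full subquasicategory of Segal functors.

A span into $S$ is the same as an $S$-indexed family of spans into $1$.
So projection cones are product cones in $\Span$, and finite products in
$\Span$ are disjoint unions. Since every object is a power of $1$, a
functor out of $\Span$ preserves finite products if and only if it is
Segal.

\subsection{Ordered span diagrams}

We would like certain pullbacks to be unique on the nose, so we order
our sets. Let $T\subset\Span$ consist of the cells in which every
$X_{ij}$ is one of the \emph{standard} sets $\{1,\ldots,r\}$, for
$r\geq0$, and every right leg $X_{ij}\rightarrow X_j$ is weakly
increasing. Put $T'=T\cap\Span'$. This contains the projection cones of
all standard sets.

We identify any finite totally ordered set with the standard set of the
same size. Note that an increasing bijection of standard sets is an
identity map.

\begin{prop}\label{ordered}
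The inclusions $T\rightarrow\Span$ and $T'\rightarrow\Span'$ are
equivalences of quasicategories.
\end{prop}
\begin{proof}
Membership of $T$ is a condition on vertices and edges, and any span
between standard sets can be made to satisfy it by relabelling its
middle set. So we may fill an inner horn of $T$ by filling it in $\Span$
and, in dimension $2$, relabelling $X_{02}$. In higher dimensions the
filler has no new edges. Thus $T$ is a quasicategory.

The inclusion is essentially surjective. On homspaces it is the
inclusion of a full subgroupoid which meets every isomorphism class. The
same reasoning applies to $T'$.
\end{proof}

\section{A cell structure for spans}\label{cells}

To treat existence and uniqueness of extensions together, we fix
$m\geq0$ and put
$$B=T\times\Delta^m,\qquad
A=(T'\times\Delta^m)\cup(T\times\partial\Delta^m).$$
Our aim is to build $B$ from $A$. Nothing is lost by taking $m=0$ on a
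first reading.

An $n$-cell of $B$ is an $n$-cell $X$ of $T$ together with \emph{labels}
$t_0\leq\cdots\leq t_n$ in $\{0,\ldots,m\}$. It lies in $A$ exactly when
all the left legs $X_{k-1,k}\rightarrow X_{k-1}$ are injective, or the
labels omit some value.

\subsection{Backward and forward steps}

By \emph{step} $k$ of a cell we mean the passage from vertex $k-1$ to
vertex $k$. We single out the steps which only add, and those which only
copy.

\begin{defn}
Step $k$ of a cell $X$ of $B$ is \emph{forward} if its left leg
$X_{k-1,k}\rightarrow X_{k-1}$ is an identity map. It is \emph{backward}
if it satisfies the following conditions on rows and columns:
\begin{enumerate}
\item[(R)] $t_{k-1}=t_k$, and $X_{k-1,j}\rightarrow X_{kj}$ is an
identity map for each $j\geq k$;
\item[(C)] for each $i<k$, the map $X_{ik}\rightarrow X_{i,k-1}$ is
increasing on every fibre of $X_{ik}\rightarrow X_k$.
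\end{enumerate}
\end{defn}

In other words, at a backward step row $k$ is a copy of row $k-1$, and
column $k$ consists of the pullbacks
$$X_{ik}=X_k\times_{X_{k-1}}X_{i,k-1}$$
in their lexicographic order.

In a face $d_iZ$, the steps of $Z$ not touching vertex $i$
\emph{survive}. If $i$ is an inner vertex, the two steps touching it are
\emph{merged}. A surviving step keeps its left leg, so it is forward in
$d_iZ$ if and only if it is forward in $Z$. For backward steps we have
the following.

\begin{prop}\label{steps}
Let $Z$ be a cell of $B$.
\begin{enumerate}[(a)]
\item $Z$ is degenerate if and only if some step is both backward and
forward.
\item In any face of $Z$, a surviving backward step is still backward,
and the merger of two backward steps is backward.
\item If step $k$ of $Z$ is backward, then a step which survives in
$d_kZ$ is backward there if and only if it is backward in $Z$.
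\end{enumerate}
\end{prop}
\begin{proof}
(a) If step $k$ is both, then each $Z_{ik}\rightarrow Z_{i,k-1}$ is an
increasing bijection, and hence an identity. Together with (R), this
says that $Z=s_{k-1}d_kZ$. Conversely, step $k$ of any cell $s_{k-1}Y$
is both backward and forward.

(b) Passing to a face only removes conditions on a surviving step. For a
merger, the identities in (R) compose. So do the conditions (C), since
the maps appearing there take fibres into fibres.

(c) For a step before the $k$th, the only condition removed is (R) in
column $k$. This follows from (R) in column $k-1$, of which column $k$
is the lexicographic pullback. For a step after the $(k+1)$st, the only
condition removed is (C) in row $k$. This follows from (C) in row $k-1$,
of which row $k$ is a copy.
\end{proof}

Now we can describe our two moves: appending a projection, and factoring
a step.

\begin{prop}\label{moves}
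Let $X$ be an $n$-cell of $B$.
\begin{enumerate}[(i)]
\item For each $x\in X_n$, there is a unique $(n+1)$-cell $Z$ with
$d_{n+1}Z=X$ whose last step is backward and is given by the span
$\pi_x$.
\item For each $1\leq k\leq n$, there is a unique $(n+1)$-cell $Z$ with
$d_kZ=X$ in which step $k$ is backward and step $k+1$ is forward. Step
$k$ has the same left leg in $Z$ as in $X$. Step $k+1$ of $Z$ is
backward if and only if step $k$ of $X$ is.
\end{enumerate}
\end{prop}
\begin{proof}
In both cases the new vertex must take the label of its predecessor. In
(i), we must take $Z_{i,n+1}$ to be the fibre of $X_{in}\rightarrow X_n$
over $x$, with its induced order, and this does define such a cell.

In (ii), keep the names of the old vertices, and call the new one $v$,
so that $k-1<v<k$. The conditions force $Z_{vj}=X_{k-1,j}$ for
$j\geq k$, and force $Z_{vk}\rightarrow Z_v$ to be an identity. The
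pullback property then makes $X_{ik}\rightarrow Z_{iv}$ a bijection for
each $i\leq k-1$. So, apart from the orders on these sets $Z_{iv}$, the
cell $Z$ must be obtained from $X$ by \emph{reading $v$ as $k-1$ when it
is a first index, and as $k$ when it is a second index}.

This recipe does give a cell of $\Span$, because each square required to
be a pullback is one of the pullback squares of $X$. The remaining
orders are dictated by (C): we must order $Z_{iv}\cong X_{ik}$
lexicographically, by the images in $X_{k-1,k}$ and then in $X_{i,k-1}$.
For $i=k-1$ this is the order we already had, so (R) holds in column $v$
too, and the left leg is unchanged. All right legs are weakly
increasing. This proves existence and uniqueness.

If step $k+1$ of $Z$ is backward, then so is step $k$ of $X$, by
Proposition \ref{steps}(b). If step $k$ of $X$ is backward, then
uniqueness gives $Z=s_kX$, whose step $k+1$ is backward.
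\end{proof}

\subsection{Pairing the cells}

Call a cell of $B$ \emph{new} if it is nondegenerate and does not lie in
$A$. A new cell has at least one step which is not forward.

\begin{defn}
A new cell is \emph{normal} if its last vertex is the set $1$ and its
last non-forward step is backward. The number of that step is its
\emph{pivot}. All other new cells are \emph{loose}.

A loose $n$-cell $X$ has a pivot and a set of \emph{partners}, as
follows.
\begin{enumerate}[(i)]
\item If $X_n\neq1$, the pivot is $n+1$. The partners are the cells of
Proposition \ref{moves}(i), one for each $x\in X_n$.
\item If $X_n=1$, the pivot is the number $k$ of the last non-forward
step. The only partner is the cell of Proposition \ref{moves}(ii).
\end{enumerate}
\end{defn}

\begin{prop}\label{pairing}
The partners of a loose cell with pivot $k$ are normal with pivot $k$.
Every normal cell $Z$ with pivot $k$ is a partner of exactly one loose
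cell, namely $d_kZ$.
\end{prop}
\begin{proof}
Let $X=d_kZ$ and $Z$ be related as in either part of Proposition
\ref{moves}, with $k=n+1$ in part (i). Every normal cell with pivot $k$
arises in this way. So it is enough to show that $X$ is loose with pivot
$k$ if and only if $Z$ is normal with pivot $k$.

The two cells use the same labels, and their steps have the same left
legs, apart from one extra injection in $Z$. So either both lie in $A$
or neither does. By Proposition \ref{steps}(c), each surviving step is
backward, or forward, in $X$ exactly when it is so in $Z$.

It remains to look at the steps touching the new vertex. In case (i),
the last step of $Z$ fails to be forward exactly when $X_n\neq1$. In
case (ii), the two cells have the same last vertex, and step $k$ of $X$
is neither forward nor backward exactly when step $k$ of $Z$ is not
forward and step $k+1$ of $Z$ is not backward. By Proposition
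\ref{steps}(a), this is what we need.
\end{proof}

\subsection{Ordering the pairs}

The \emph{word} of a cell has one letter for each step: $0$ if the step
is backward, and $1$ otherwise. The \emph{rank} of a normal cell is its
word. The \emph{rank} of a loose cell with pivot $k$ is its word with a
$0$ inserted as the $k$th letter; this is also the rank of each of its
partners. We order words first by length and then lexicographically, so
that each has only finitely many predecessors.

\begin{prop}\label{rank}
Let $Z$ be normal with pivot $k$, and let $i\neq k$. If the face
$Y=d_iZ$ is new, then it has smaller rank than $Z$.
\end{prop}
\begin{proof}
If $Y$ is normal then its rank is shorter. So suppose that $Y$ is loose,
with pivot $l$. The two ranks now have the same length, and that of $Y$
has $0$ as its $l$th letter. It suffices to show that the word of $Z$
has $1$ as its $l$th letter, and that each of its earlier letters is at
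least the corresponding letter for $Y$. We use Proposition
\ref{steps}(b) throughout.

We cannot have $i<k-1$, for then step $k$ of $Z$ and all later steps
would survive, making $Y$ normal.

Suppose that $i=k-1$. Then $Y$ ends at the set $1$, and its steps from
the $k$th onwards are forward. So $l\leq k-1$, and the $l$th letter of
the word of $Y$ is $1$. The first $k-2$ steps of $Z$ survive, and step
$k-1$ is merged with a backward step. So each of the first $k-1$ letters
for $Z$ is at least the corresponding letter for $Y$, which gives both
claims.

Suppose that $i>k$. The first $k$ steps of $Z$ survive, so each of the
first $k$ letters for $Z$ is at least the corresponding letter for $Y$.
Step $k$ of $Y$ is backward and not forward, so $l>k$. Every letter for
$Z$ after the $k$th is $1$, which again gives both claims.
\end{proof}

We can now assemble $B$.

\begin{thm}\label{structure}
The inclusion $A\rightarrow B$ is the composite of a sequence of
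pushouts of disjoint unions of inclusions of two kinds:
\begin{itemize}
\item inner horn inclusions;
\item inclusions $\partial\Delta^n\star S\rightarrow\Delta^n\star S$
with $n\geq1$, attached so that $\{n\}\star S$ is sent to the projection
cone of a standard set $S$ in some $T'\times\{t\}$.
\end{itemize}
\end{thm}
\begin{proof}
We adjoin the new cells, with their degeneracies, in order of rank. Let
$w$ be a word of length $n+1$, and suppose that adjoining those of rank
less than $w$ has produced a simplicial subset $B_{<w}$ of $B$.

The rank of a new $r$-cell has length at most $r+1$. So $B_{<w}$
contains all cells of dimension less than $n$, and hence all degenerate
$n$-cells. It therefore contains the boundary of each loose cell $X$ of
rank $w$. By Proposition \ref{rank}, it also contains $d_iZ$ for each
partner $Z$ of $X$ and each $i$ other than the pivot $k$.

If $X_n=1$, the partner of $X$ is a map $\Delta^{n+1}\rightarrow B$
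taking $\Lambda^{n+1}_k$ into $B_{<w}$, and $0<k<n+1$. Otherwise, put
$S=X_n$. Then $X$ and its partners form a map
$\Delta^n\star S\rightarrow B$, which takes $\partial\Delta^n\star S$
into $B_{<w}$ and takes $\{n\}\star S$ to the projection cone in
$T'\times\{t_n\}$.

In either case, the nondegenerate cells being attached correspond to $X$
and its partners. As $X$ varies, these run through the new cells of rank
$w$ exactly once, by Proposition \ref{pairing}. By the Eilenberg--Zilber
lemma, every cell of a simplicial set is uniquely a degeneracy of a
nondegenerate one. So the pushout of all these attachments maps
isomorphically onto the result of adjoining the cells of rank $w$ to
$B_{<w}$. Every new cell has a rank, so the process exhausts $B$.
\end{proof}

\section{Comparing monoids and algebras}

\subsection{The comparison theorems}

For a quasicategory $\cC$, we write
$$\Mon^\times(\cC)=\Seg(\Span,\cC),\qquad
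\Mon^\otimes(\cC)=\Seg(\Fins,\cC)$$
for the quasicategories of Lawvere and Lurie monoid objects. As we have
seen, the first consists of the functors which preserve finite products.

\begin{thm}\label{monoids}
For every quasicategory $\cC$, restriction along $L$ is an equivalence
$\Mon^\times(\cC)\rightarrow\Mon^\otimes(\cC)$.
\end{thm}

A Lawvere symmetric monoidal quasicategory is a cocartesian fibration
$q:\cC^\times\rightarrow\Span$ classified by a Segal functor. Thus
transport along the projections gives equivalences of fibres
$\cC^\times_S\rightarrow(\cC^\times_1)^S$. A Lurie symmetric monoidal
quasicategory is the same thing over $\Fins$; the pullback $\cC^\otimes$
of $q$ along $L$ is an example.

A span is \emph{collapsing} if its left leg is injective and its right
leg is bijective, and a map in $\Fins$ is collapsing if its image under
$L$ is. An \emph{algebra} is a section which takes collapsing morphisms
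to cocartesian ones. The algebras form full subquasicategories
$\Alg^\times(\cC)$ and $\Alg^\otimes(\cC)$ of the quasicategories of
sections of $\cC^\times$ and $\cC^\otimes$.

\begin{thm}\label{algebras}
For every Lawvere symmetric monoidal quasicategory, restriction along
$L$ is an equivalence $\Alg^\times(\cC)\rightarrow\Alg^\otimes(\cC)$.
\end{thm}

Before proving these, we record the consequence drawn in \cite{Cranch}.

\begin{thm}\label{categories}
Pullback along $L$ is an equivalence from the quasicategory of Lawvere
symmetric monoidal quasicategories to that of Lurie symmetric monoidal
quasicategories.
\end{thm}
\begin{proof}
Cocartesian fibrations over a base, with the maps preserving cocartesian
edges, are equivalent to functors from that base to
$\mathrm{Cat}_\infty$, and pullback corresponds to restriction
\cite[Section 3.2]{HTT}. So this is Theorem \ref{monoids} for
$\cC=\mathrm{Cat}_\infty$.
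\end{proof}

\subsection{The proofs}

\begin{proof}[Proof of Theorem \ref{monoids}]
The Segal condition is invariant under equivalence. By Proposition
\ref{ordered} and the equivalence $\Fins\rightarrow\Span'$, it is
therefore enough to show that the restriction
$$\Seg(T,\cC)\longrightarrow\Seg(T',\cC)$$
is an acyclic Kan fibration.

A lifting problem against $\partial\Delta^m\rightarrow\Delta^m$ is a map
$A\rightarrow\cC$ which is Segal on each $T'\times\{t\}$. By Theorem
\ref{structure}, properties (H) and (P) extend it over $B$. The
extension is Segal on each $T\times\{t\}$, since the projection cones
lie in $T'$.
\end{proof}

For algebras, we apply this to the total quasicategory $\cC^\times$ and
to its base.

\begin{proof}[Proof of Theorem \ref{algebras}]
We regard sections of $\cC^\otimes$ as lifts of $L$ to $\cC^\times$.

First, algebras of either kind are Segal functors into $\cC^\times$
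(compare \cite[Section 2.2]{Haugseng}). Indeed, let $c$ lie over $S$,
and let $c\rightarrow c_x$ be cocartesian lifts of the projections. For
an object $d$ over $R$, consider the square
$$\xymatrix{
\Map(d,c)\ar[r]\ar[d]&\prod_{x\in S}\Map(d,c_x)\ar[d]\\
\Map(R,S)\ar[r]^-{\sim}&\prod_{x\in S}\Map(R,1).}$$
The homotopy fibre of the left-hand map over a span $\phi$ is the
homspace from the transport $\phi_!d$ to $c$ in $\cC^\times_S$, and
similarly on the right \cite[Proposition 2.4.4.2]{HTT}. The map between
these fibres is induced by the equivalence
$\cC^\times_S\rightarrow(\cC^\times_1)^S$. So the top map is an
equivalence, and $(c\rightarrow c_x)$ is a product cone.

Now let $\cM^\times\subset\Mon^\times(\cC^\times)$ and
$\cM^\otimes\subset\Mon^\otimes(\cC^\times)$ be the full
subquasicategories on those $F$ for which $qF$ is also Segal. This
condition can be checked after restricting along $L$. So Theorem
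\ref{monoids} makes both horizontal maps below equivalences:
$$\xymatrix{
\cM^\times\ar[r]\ar[d]&\cM^\otimes\ar[d]\\
\Mon^\times(\Span)\ar[r]&\Mon^\otimes(\Span).}$$
A cocartesian fibration is a categorical fibration
\cite[Proposition 3.3.1.7]{HTT}. Hence so are the vertical maps, which
are restrictions of $\Fun(\Span,q)$ and $\Fun(\Fins,q)$ to full
subquasicategories closed under equivalence. Their fibres over the
identity and over $L$ are therefore equivalent. That is, restriction is
an equivalence from Segal sections of $q$ to Segal lifts of $L$.

Finally, every collapsing span is isomorphic to the image under $L$ of a
collapsing map. So a section is an algebra if and only if its
restriction is, and our equivalence restricts to the one required.
\end{proof}

\end{document}
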